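\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\shifts}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Generic entropy and amenability]{Symbolic dynamics on sofic groups:
generic entropy and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frisch and Tamuz showed that, on a finitely generated amenable group, a
generic shift among those of entropy at least $c$ has entropy exactly $c$.
We prove this relative to an arbitrary base shift, on every countably
infinite amenable group, and show that the relative statement characterizes
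amenability among sofic groups. The original statement fails on
$H\times\Z$, for every sofic approximation, whenever $H$ is a finitely
generated non-amenable sofic group with decidable word problem.

We also construct a minimal shift of finite type with positive sofic
entropy. This answers a question of Barbieri, Garc\'ia-Ramos and Li.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a countably infinite group $G$ and a finite alphabet $A$. The non-empty
closed invariant subsets of $A^G$, called \emph{shifts}, form a compact
space in which closeness means having the same patterns on a large window.
For finitely generated amenable $G$, Frisch and Tamuz~\cite{FT} proved that
entropy is generically as small as it is allowed to be: the shifts of
entropy $c$ are comeagre among those of entropy at least $c$.

Their theorem implies that a minimal shift of finite type has zero entropy,
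and that a shift of finite type has subsystems of every smaller entropy.
Results of this kind for $\Z^d$ are due to Quas and Trow~\cite{QT} and
Desai~\cite{De}. For countable amenable groups see Barbieri~\cite{Ba} and
Bland, McGoff and Pavlov~\cite{BMP}. Downarowicz, Thouvenot and
Weiss~\cite{DTW} recently proved an analogue for invariant measures,
including a version relative to a factor.

Through the work of Bowen~\cite{Bo} and Kerr and Li~\cite{KL1}, entropy is
defined for all sofic groups, so one may ask whether amenability is needed.
Barbieri, Garc\'ia-Ramos and Li~\cite[Question 7.15]{BGL} asked whether
some sofic group has a minimal shift of finite type with positive entropy.
A sofic version of the Frisch--Tamuz theorem would rule this out.

We strengthen the theorem to one about the extensions of a given base
shift, and show that in this form it holds \emph{exactly} for the amenable
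groups. We then show that it fails for sofic groups even without a base,
and that the answer to the question of~\cite{BGL} is yes.

One mechanism lies behind all the counterexamples. A non-amenable group
carries shifts of finite type of positive entropy in which every finite
pattern is determined by its distant surroundings. Any pattern can then be
forced from far away, with no sign nearby that it was forced.

\subsection{Definitions and results}

\subsubsection{The space of shifts}
The action is $[gx](h)=x(g^{-1}h)$. For finite $W\subset G$ let $X_W$ be
the set of restrictions to $W$ of points of $X$. In the space
$\shifts=\shifts(G,A)$ of shifts, the sets $\{X':X'_W=X_W\}$ form a
neighborhood basis at $X$. A \emph{shift of finite type} (SFT) consists of
all configurations that obey a given local rule at every site. Every shift
close enough to an SFT $X$ is contained in $X$. In particular, a minimal
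SFT is an isolated point.

A shift $X$ is \emph{strongly irreducible} if there is a finite
$D\subset G$ such that any $p\in X_W$ and $p'\in X_{W'}$ with
$WD\cap W'=\emptyset$ extend to a common point of $X$. As in~\cite{FT}, a
class $\cF$ of shifts is \emph{strongly-stable} if it is closed under
factors and under products with strongly irreducible shifts. The class of
all shifts is an example.

Given a \emph{base} shift $Y\subseteq C^G$, let $\shifts(Y)$ be the closed
set of shifts in $(C\times A)^G$ that project onto $Y$. A superscript $\cF$
restricts to the members of $\cF$. The subscripts $c$ and $\geq c$ restrict
to entropy exactly $c$ and at least $c$.

\subsubsection{Sofic approximations and entropy}
A \emph{sofic approximation} $\Sigma$ consists of finite sets $V_n$ and
permutations $v\mapsto v\cdot g$ of $V_n$, for $g\in G$, with the following
property. For all $g,g'$ and all $g''\neq e$, the proportion of $v\in V_n$
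with $(v\cdot g)\cdot g'=v\cdot(gg')$ and $v\cdot g''\neq v$ tends to $1$.
Let $N_n(X,W,\delta)$ be the number of $\xi\in A^{V_n}$ for which the
pattern $w\mapsto\xi(v\cdot w)$ lies in $X_W$ for all but at most
$\delta|V_n|$ vertices $v$. The entropy of $X$ is
\[
 h_\Sigma(X)=\inf_{W,\,\delta>0}\ \limsup_{n\to\infty}
 \frac{\log N_n(X,W,\delta)}{|V_n|}\in\{-\infty\}\cup[0,\log|A|];
\]
see~\cite{ABL} for this form of the definition. The $\limsup$ depends on
$X$ only through $X_W$, so $h_\Sigma$ is upper semi-continuous. For
amenable $G$ it equals the classical entropy $h(X)$, for every
$\Sigma$~\cite{KL2}.

\subsubsection{Main results}
The case of our first theorem in which $Y$ is a point and $G$ is finitely
generated is the main theorem of~\cite{FT}.

\begin{theorem}\label{thm:relative}
Let $G$ be a countably infinite amenable group, $Y$ a shift, $\cF$ a
strongly-stable class, and $c\geq h(Y)$. For every $\eps>0$, the shifts
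with entropy in $[c,c+\eps)$ are dense in $\shifts^\cF_{\geq c}(Y)$. If
$\shifts^\cF(Y)$ is a $G_\delta$, then $\shifts^\cF_c(Y)$ is a dense
$G_\delta$ in $\shifts^\cF_{\geq c}(Y)$.
\end{theorem}

The hypothesis on the group cannot be weakened at all.

\begin{theorem}\label{thm:converse}
Let $G$ be a countable non-amenable sofic group. Over suitable alphabets,
there are a shift $Y$ and an isolated point $X$ of $\shifts(Y)$ such that
$h_\Sigma(X)>h_\Sigma(Y)\geq0$ for every $\Sigma$.
\end{theorem}

\begin{corollary}
Let $\Sigma$ be a sofic approximation of a countably infinite group $G$.
Then $G$ is amenable if and only if $\shifts_c(Y)$ is comeagre in
$\shifts_{\geq c}(Y)$ for all alphabets, all $Y$ and all
$c\geq h_\Sigma(Y)\geq0$.
\end{corollary}

The base can be traded for a factor of $\Z$. The next theorem applies, for
instance, to $F_2\times\Z$, where $F_2$ is the free group of rank two.

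\begin{theorem}\label{thm:product}
Let $H$ be a finitely generated non-amenable sofic group with decidable
word problem. Over a suitable alphabet, there are a non-empty open set
$\mathcal U$ of shifts on $H\times\Z$ and a $c_0>0$ such that
$h_\Sigma(X)\geq c_0$ for every $X\in\mathcal U$ and every $\Sigma$.
\end{theorem}

\begin{corollary}
Let $H$ be a finitely generated sofic group with decidable word problem,
and let $\Sigma$ be any sofic approximation of $H\times\Z$. Then $H$ is
amenable if and only if, on $H\times\Z$ and for every alphabet,
$\shifts_0$ is comeagre in $\shifts_{\geq0}$.
\end{corollary}

Our last result is the extreme form of this failure.

\begin{theorem}\label{thm:minimal}
There are a finitely generated sofic group $G=F_2\times K$, a sofic
approximation $\Sigma$ of $G$, and a minimal SFT $X$ on $G$ with
$h_\Sigma(X)>0$.
\end{theorem}

We do not know whether the baseless statement fails, for some $\Sigma$, on
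\emph{every} non-amenable sofic group. Nor do we know whether the group in
Theorem~\ref{thm:minimal} can be finitely presented or residually finite.

\subsubsection{Sources of the methods}
The proof of Theorem~\ref{thm:relative} follows the plan of~\cite{FT}, with
a greedy quasi-tiling in the style of Ornstein and Weiss~\cite{OW}. The
codes of Section~\ref{sec:codes} are expander codes~\cite{SS}. Similar
codes come from Bartholdi's converse to Myhill's theorem~\cite{Bar}.
Theorem~\ref{thm:product} uses the simulation theorem of~\cite{AS,DRS}, and
a head that walks on the group, as in~\cite{ABS}. Three ideas in
Section~\ref{sec:minimal} are borrowed: obtaining minimality by planting
every allowed pattern~\cite{DR}, computing with products in a finite simple
group~\cite{Barr}, and approximating a group by means of periodic
orbits~\cite{GM}.

\subsection{Organization and notation}
Theorems~\ref{thm:relative}, \ref{thm:converse}, \ref{thm:product}
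and~\ref{thm:minimal} are proved in Sections~\ref{sec:relative},
\ref{sec:codes}, \ref{sec:product} and~\ref{sec:minimal}, respectively. The
appendix contains two counting lemmata.

\medskip
\begin{tabular}{l|l}
$B_r$, $|h|$ & Ball about $e$ and length of $h$, in a word metric\\
$X_W$ & Patterns of $X$ on the window $W$\\
$\shifts(Y)$ & Shifts that project onto $Y$\\
$\cC(F)$ & Colorings that separate the translates of $F$\\
$Z_G$ & The code of Lemma~\ref{lem:code}\\
$\T$, $y^*$ & The Cayley tree of $F_2$, and a one-ended forest in it\\
$\beta(v)$, $\T(v)$ & The bush and the half-tree below $v$
\end{tabular}

\section{Fixed entropy approximation over a base}\label{sec:relative}

In this section $G$ is amenable. Theorem~\ref{thm:relative} will follow
from the next proposition.

\begin{proposition}\label{prop:chain}
Let $X\in\shifts^\cF(Y)$, let $W\subset G$ be finite, and let $\eps>0$.
There are $X^0,\dots,X^\ell\in\shifts^\cF(Y)$ such that
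\begin{enumerate}
\item $X^j_W=X_W$ for all $j$, and $X^\ell=X$;
\item $h(X^0)<h(Y)+\eps$;
\item $h(X^j)<h(X^{j-1})+\eps$ for $1\leq j\leq\ell$.
\end{enumerate}
\end{proposition}

\subsection{Overview}
We cover most of $G$ by disjoint tiles. Inside a tile, we replace the
pattern by one that depends only on the base and on the margin of the tile.
Doing this in every tile gives $X^0$. The other $X^j$ are obtained by
sparing more and more tiles, a sparse family at a time. Densities are
understood as in Lemma~\ref{lem:density}.

\subsection{Quasi-tilings from colorings}
For a finite set $F\ni e$, let $\cC(F)$ be the shift of maps
$\kappa\colon G\to\{1,\dots,|F|^2\}$ such that $gF\cap g'F=\emptyset$
whenever $g\neq g'$ have the same color. Each site conflicts with fewer
than $|F|^2$ others, so every partial coloring of this kind extends to $G$.
Hence $\cC(F)$ is strongly irreducible. Its color classes have density at
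most $1/|F|$.

Assume $e\in W$, put $D=W^{-1}W$, and fix $0<\eta<1/3$. Choose a F{\o}lner
set $F\ni e$ with $|F|>1/\eta$ for which
\[
 \partial F=\{g: gD\text{ meets both }F\text{ and }G\setminus F\}
\]
has at most $\eta^2|F|$ elements. Given $\kappa\in\cC(F)$, go through the
colors in increasing order. An element $g$ of the current color becomes a
\emph{center} if at least $\eta|F|$ points of $gF$ lie in no earlier tile.
These points then form its \emph{tile} $T_g$. This procedure is local and
equivariant, and the tiles are disjoint. Moreover:
\begin{itemize}
\item The centers have density at most $\theta=1/(\eta|F|)$.
\item The uncovered points meet each $gF$ in fewer than $\eta|F|$ points,
so they have density at most $\eta$.
\item Suppose $h\in T_g$ and $hD\not\subseteq T_g$. Then $hD$ leaves $gF$,
or it meets $g'F$ for an earlier center $g'$, in which case $h\notin g'F$.
Either way $h\in g''\partial F$ for some center $g''$. Such points have
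density at most $\theta|\partial F|\leq\eta$.
\end{itemize}

Take also a finite set $F'\ni e$ with $|F'|\geq\max(|F|,|W|)/\eta$, and put
$\ell=|F'|^2$. For $\kappa'\in\cC(F')$ define
\[
 I_g=\{h:hD\subseteq T_g\}\setminus\kappa'^{-1}(1)W,
 \qquad E=G\setminus\bigcup_g I_g .
\]
The sets $E$ have density at most $3\eta$.

\subsection{The shifts $X^j$}
Fix an ordering of the patterns on subsets of $F$. Let $\xi\in X$ and let
$g$ be a center. Consider the patterns in $X_{T_g}$ that agree with $\xi$
on $T_g\setminus I_g$ and have the same $C$-coordinate as $\xi$ on $T_g$.
The \emph{filling} of $T_g$ is the one whose translate by $g^{-1}$ comes
first. Let $\phi_j(\xi,\kappa,\kappa')$ be obtained from $\xi$ by writing
the filling in each tile $T_g$ with $\kappa'(g)>j$, and set
\[
 X^j=\phi_j\bigl(X\times\cC(F)\times\cC(F')\bigr).
\]
The map $\phi_j$ is continuous and equivariant, and it preserves the
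$C$-coordinate. Thus $X^j\in\shifts^\cF(Y)$.

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Clearly $X^\ell=X$. A translate $hW$ that meets $I_g$ is contained in
$T_g$, and one that meets no $I_g$ is left unchanged. Hence
$X^j_W\subseteq X_W$. If $\kappa'(e)=1$ then $W\subseteq E$, which gives
the reverse inclusion.

The outputs of $\phi_j$ and $\phi_{j-1}$ differ only on
$\kappa'^{-1}(j)F$, which has density at most $\eta$. By
Lemma~\ref{lem:density},
\[
 h(X^j)\leq h(X^{j-1})+\eta\log(3|C||A|/\eta).
\]

The output of $\phi_0$ is a local function of three configurations. The
first is the $C$-coordinate of $\xi$. The second is $\kappa$, blanked out
away from the centers; it determines the tiles. The third is the
$A$-coordinate of $\xi$, blanked out away from $E$. Factors do not increase
entropy, so Lemma~\ref{lem:density} gives
\[
 h(X^0)\leq h(Y)+\theta\log\frac{3(|F|^2+1)}{\theta}
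 +3\eta\log\frac{|A|+1}{\eta}.
\]
Taking $\eta$ small, and then $F$ large, gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Apply Proposition~\ref{prop:chain} to $X\in\shifts^\cF_{\geq c}(Y)$. The
first $X^j$ with $h(X^j)\geq c$ has entropy less than $c+\eps$, which
proves density. By semi-continuity, the sets $\{h<c+1/n\}$ are therefore
open and dense in $\shifts^\cF_{\geq c}(Y)$. Their intersection is
$\shifts^\cF_c(Y)$, and the Baire category theorem completes the proof.
\end{proof}

\section{Codes on non-amenable groups}\label{sec:codes}

\begin{lemma}\label{lem:code}
Let $H$ be a countable non-amenable group. There are a vector space
$A=\F_q^d$ with $|A|>4$, and a translation-invariant family of local linear
conditions on $x\in A^H$, one \emph{check} at each site, such that:
\begin{enumerate}
\item The only finitely supported $x$ that passes all checks is $0$.
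\item If $G\supseteq H$ is sofic, the SFT $Z_G\subseteq A^G$ defined by the
same checks has $h_\Sigma(Z_G)\geq\frac12\log|A|$ for every $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kesten's theorem~\cite{Ke}, averaging over some finite subset of $H$ is
an operator of norm less than $1$ on $\ell^2(H)$. Passing to a power gives
$s_1,\dots,s_d\in H$, with repetitions allowed, such that
$Mf(g)=\sum_jf(gs_j)$ has norm at most $d/4$. Note that $d\geq4$. Let
$q\geq d$ be prime and put $m=\lfloor d/4\rfloor$. Let
$\mathcal R\subset\F_q^d$ consist of the evaluations at $d$ distinct points
of the polynomials of degree less than $d-m$. It has codimension $m$, and
each of its non-zero vectors has more than $d/4$ non-zero entries. The
check at $g$ is
\[
 \bigl(x(g)_j\bigr)_{j}\in\mathcal R\quad\text{and}\quad
 \bigl(x(gs_j^{-1})_j\bigr)_{j}\in\mathcal R .
\]

Suppose $x\neq0$ is finitely supported and passes all checks. Let $N$ be
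the number of pairs $(g,j)$ with $x(g)_j\neq0$. Let $P$ and $P'$ be the
sets of the corresponding elements $g$ and $gs_j$. Then
\[
 \tfrac d4\max(|P|,|P'|)<N\leq\langle1_P,M1_{P'}\rangle
 \leq\tfrac d4\sqrt{|P||P'|},
\]
a contradiction. This proves (1).

On $V_n$, the checks are at most $d|V_n|/2$ homogeneous equations in
$d|V_n|$ unknowns. Now (2) follows from Lemma~\ref{lem:models}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Apply Lemma~\ref{lem:code} with $H=G$, and put $C=A\times\{0,1\}$. Let $X$
be the SFT of pairs $(y,x)\in C^G\times Z_G$ such that $x(g)=\alpha$
whenever $y(g)=(\alpha,1)$. Let $Y$ be its projection to $C^G$. Then $Y$
has a fixed point and $X\supseteq(A\times\{0\})^G\times Z_G$, so
\[
 0\leq h_\Sigma(Y)\leq\log(2|A|)<\tfrac32\log|A|\leq h_\Sigma(X).
\]

Every $X'\in\shifts(Y)$ close enough to $X$ is contained in $X$. We claim
that it equals $X$. Given $(y,x)\in X$ and a finite $W$, let $y'$ agree
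with $y$ on $W$, and put $y'(g)=(x(g),1)$ elsewhere. Then $y'\in Y$, so
$(y',x')\in X'$ for some $x'$. The difference $x-x'$ lies in $Z_G$ and is
supported on $W$, so $x'=x$. As $W$ grows, $(y',x)$ tends to $(y,x)$.
Hence $(y,x)\in X'$.
\end{proof}

\section{An open set of shifts with positive entropy}\label{sec:product}

In this section we prove Theorem~\ref{thm:product}. Let $G=H\times\Z$, and
think of $t\in\Z$ as time.

\subsection{Overview}
We build an SFT in which one symbol forces a fixed computable sequence to
be broadcast across $H$. Delay lines feed this sequence to the boundaries
of large balls, where it determines the codeword inside. The orbit closure
then contains a copy of $Z_G$.

We use the following theorem~\cite{AS,DRS}. \emph{Let $\Omega$ be a shift
on $\Z$ defined by a recursively enumerable set of forbidden words. Then
there is a finite set of labelled Wang tiles such that the label arrays of
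the tilings of $\Z^2$ are exactly the maps $(i,t)\mapsto\omega(t)$ with
$\omega\in\Omega$.}

\subsection{Gadgets}
Take the code of Lemma~\ref{lem:code}. Choose a finite symmetric generating
set of $H$ so large that the check at $h$ involves only $hB_1$, and that
there are injections $\lambda,\mu\colon H\to H$ with disjoint images that
move each point by distance at most $1$. Such injections exist by
non-amenability and the marriage theorem.

A \emph{gadget of order $r$} consists of a radius $R\geq r$ and the
following data. Write $B_{R+2}\setminus B_R=\{h^1,\dots,h^m\}$.
\begin{itemize}
\item A set of \emph{pinned} coordinates $x(h^i)_j$. It is maximal among
those that are linearly independent on the space of $x\in A^{B_{R+2}}$
passing the checks at all sites of $B_{R+1}$.
\item For each $i$, a \emph{wire} $h^i_1,\dots,h^i_{n_i}$ with
$n_i=i(r+1)+1$. Consecutive terms of $h^i,h^i_1,\dots,h^i_{n_i}$ are at
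distance at most $1$. The points $h^i_l$ are all distinct and lie outside
$B_r$.
\end{itemize}
The pinned coordinates can be given arbitrary values, and these determine a
unique solution of the checks on $B_{R+1}$. Indeed, they determine it off
$B_R$, and a solution supported on $B_R$ vanishes by
Lemma~\ref{lem:code}(1).

Gadgets of every order exist. The points $\mu^{l-1}\lambda(h)$, for
$l\geq1$ and $h\in H$, are distinct. So only finitely many of the rays
$(\mu^{l-1}\lambda(h))_l$ meet $B_r$, and for large $R$ we may use initial
segments of these rays as wires. Since the word problem is decidable, a
gadget can be found by exhaustive search.

For $r=1,2,\dots$ in turn, place three translates of a gadget of order $r$
in $H$. Their centers are to have equal length and mutual distances greater
than $4r$. The translates are to be disjoint, to avoid $e$, and to lie
outside a ball containing all earlier gadgets. This is possible because the
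spheres of $H$ have unbounded size. The resulting layout is computable.

\subsection{The shift}
We define an SFT $X$ on $G$ with five layers. All pointers lie in $B_1$.
\begin{enumerate}
\item The \emph{plan} does not depend on $t$. At $h$ it says whether $h$ is
a \emph{home}, and whether $h$ is on the \emph{track}. A track site has
pointers to a next and a previous track site, and these point back to it.
The plan also has a gadget part, which says whether the check at $h$ is
enforced, which coordinates at $h$ are pinned and where their wire begins,
and whether $h$ is on a wire, with a pointer to its successor if any.

\item The \emph{record} $\omega(t)$ does not depend on $h$. It consists of
a move $u(t)\in B_1$, a set of permitted plan symbols, a value $s(t)\in A$,
and a start bit. In the \emph{idle} symbol these are $e$, the set of all
plan symbols, $0$, and ``off''.

\item The \emph{head} bit at $(hu(t),t+1)$ equals the head bit at $(h,t)$.
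When the start bit is on, the heads are exactly at the homes. The plan
symbol under a head must be permitted by the record.

\item The \emph{tile} layer is blank off the track. On the track it holds
Wang tiles, which match along the track and along time, and whose labels
equal the record. The tile set is specified below.

\item The \emph{data} are $w(h,t),x(h,t)\in A$. Off the wires $w=0$. At the
last site of a wire $w(h,t)=s(t)$, and at a wire site with successor $h'$
we have $w(h,t)=w(h',t+1)$. At every time, $x$ passes the enforced checks,
and each pinned coordinate equals the same coordinate of $w$ at the first
site of its wire.
\end{enumerate}

Call a plan symbol \emph{correct at $h$} if its gadget part follows our
layout and the following holds. If $h=e$, it is a home on the track. If
$h\neq e$, it is not a home, and it is either off the track or has one
pointer to a site of length $|h|-1$ and the other to a site of length
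$|h|+1$.

Define a computable record $\omega^*$ as follows; whatever is not mentioned
is idle. The start bit is on at time $0$. Then, for $n=1,2,\dots$, the
record walks from $e$ to the $n$th element $h$ of $H$, permits there only
the symbols correct at $h$, and walks back. It then lets $s$ spell out the
$n$th finite word over $A$. Let $\Omega$ consist of the translates of
$\omega^*$ and the sequences with no start bit on. It is defined by a
decidable set of forbidden words, and we use the corresponding Wang tiles
in layer (4).

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Call a point of $X$ \emph{seeded} if $e$ is a home on the track and the
start bit is on at time $0$. Seeded points exist. Take the record
$\omega^*$ and a correct plan whose track is a bi-infinite geodesic through
$e$. The head, the tiles and $w$ can then be filled in. So can $x$, because
the gadgets are disjoint and their pins are independent. Hence the set
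$\mathcal U$ of subshifts of $X$ that contain a seeded point is non-empty.
It is open because $X$ is an SFT.

Consider any seeded point. Unrolling the track through $e$ gives a Wang
tiling, so the record is $\omega^*$. The head that starts at $e$ therefore
verifies that the plan is correct everywhere. In particular there is only
one head. Moreover every track site leads back to $e$, so the track is the
union of two geodesic rays from $e$.

Fix $r$, and let $n$ be the length of the centers of the three gadgets of
order $r$. If a ray meets the $r$-ball about one of these centers, then its
$n$th point is within $2r$ of that center. So one of the three centers, say
$g$, has $gB_r$ disjoint from the track.

Let $x_0,\dots,x_r\in Z_H$ be arbitrary solutions of the checks. Since
every word is spelled out, there is a time $t$ such that the head rests at
$e$ and the record is idle throughout $[t,t+r]$, and
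\[
 s\bigl(t+i(r+1)+l\bigr)=x_l(h^i)\qquad(1\leq i\leq m,\ 0\leq l\leq r).
\]
The $i$th wire delivers exactly this value at time $t+l$. Hence
$x(gh,t+l)=x_l(h)$ for all $h\in B_r$. On $gB_r\times[t,t+r]$ everything
other than $x$ is constant, and the constant does not depend on $r$ or on
the $x_l$.

Thus every member of $\mathcal U$ contains the product of $Z_G$ with a
fixed point. By Lemma~\ref{lem:code}(2) we may take $c_0=\frac12\log|A|$.
\end{proof}

\section{A minimal shift of finite type with positive entropy}
\label{sec:minimal}

In this section we prove Theorem~\ref{thm:minimal}. Let $H$ be free on
$a,b$, let $\T$ be its Cayley tree, and let $S$ be the alternating group on
five letters.

\subsection{Overview}
The entropy will come from $S$-valued flows on a forest in $\T$. The forest
ranges over a minimal shift $Y$. A dense set of forests in $Y$ are
one-ended, and on these the flow is determined by its sources. On the other
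hand, $Y$ is a limit of periodic forests with many more edges than
vertices, and these carry exponentially many approximate flows. The shift
$Y$ need not be of finite type. We make up for this with a second group
$K$, whose \emph{relations} enforce membership in $Y$. The main step is to
show that distant sources can force any flow pattern, in finitely many
cosets of $H$ at once.

\subsection{The forest}
A \emph{forest} is a set of edges of $\T$. We view it as a point of
$(\{0,1\}^2)^H$, with the symbol at $h$ recording the edges $\{h,ha\}$ and
$\{h,hb\}$. It is \emph{one-ended} if each vertex $v$ starts exactly one
infinite simple path. The next vertex on this path is the \emph{parent} of
$v$. The \emph{bush} $\beta(v)$ is the finite set consisting of $v$ and its
descendants. We write $\T(v)$ for the component of $v$ in $\T$ once the
edge to its parent is deleted.

\begin{proposition}\label{prop:forest}
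There are forests $y^*,y_0,y_1,\dots$ and subgroups $H=H_0>H_1>\cdots$ of
finite indices $i_n\to\infty$ with the following properties.
\begin{enumerate}
\item $H$ is partitioned into \emph{$n$-tiles}. These are finite subtrees of
both $y_n$ and $y^*$, permuted simply transitively by $H_n$. Each
$(n+1)$-tile is a union of at least two $n$-tiles.
\item $y_n$ is $H_n$-invariant, and more than $i_n/2$ of the $H_n$-orbits
of its edges join distinct $n$-tiles.
\item For each finite set of edges there is an $n$ such that all
$H_n$-translates of $y^*$ agree on that set.
\item The orbits $Hy_n$ converge to $Y=\overline{Hy^*}$ in the space of
shifts.
\item $y^*$ is one-ended and has trivial stabilizer.
\item Each $(n+1)$-tile contains a bush of $y^*$ that contains an $n$-tile.
\end{enumerate}
\end{proposition}

\begin{proof}
At stage $n$ every edge of $\T$ is \emph{solid}, \emph{dashed} or
\emph{absent}, in an $H_n$-invariant way. The solid edges project to a
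spanning tree of $H_n\backslash\T$, and their components are the $n$-tiles.
The solid and dashed edges form $y_n$. Solid and absent edges never change
status, and $y^*$ consists of the edges that eventually become solid.

Collapsing the tiles turns $\T$ into the Cayley tree of $H_n$ for a free
basis, with one letter for each orbit of non-solid edges. Let $d_n$ be the
number of dashed letters. We maintain $d_n-1>i_n/2$, which gives (2). At
stage $0$ all edges are dashed, so $d_0=2$ and $i_0=1$.

Enumerate $H\setminus\{e\}$ as $g_0,g_1,\dots$. To pass from stage $n$ to
stage $n+1$, choose dashed letters $t\neq t'$. Choose $R\geq n$ such that
every pattern of radius $n$ in $y_n$ occurs inside $B_R$, and a $t'$-edge
$\epsilon$ that does not touch $B_R$. Let $U$ be a finite subtree of the
collapsed tree whose tiles cover $B_{R+1}$ and the endpoints of $\epsilon$
and $g_n\epsilon$.

Let $\Delta$ be a large set of new vertices. We extend the partial right
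action of the letters on $U$ to an action of $H_n$ on $U\sqcup\Delta$. For
each letter other than $t$, close each of its maximal paths in $U$ into a
cycle by one new edge; a path may be a single vertex. Close each maximal
$t$-path into a cycle through its own vertex of $\Delta$. Let $t'$ permute
$\Delta$ cyclically, and let all remaining values be fixed points. This
action is transitive. Let $H_{n+1}$ be the stabilizer of the tile of $e$.
Assign statuses to the edges of the Schreier graph as follows.
\begin{itemize}
\item An edge of the tree $U$ becomes solid if it was dashed, and otherwise
stays absent. The one exception is that $\epsilon$ becomes absent if
$g_n\epsilon\in y_n$.
\item Each solid component of $U$ contains a maximal $t$-path. For each
component, make one edge from the end of such a path to $\Delta$ solid. All
other new edges that touch $U$ are absent.
\item Within $\Delta$, all but one of the $t'$-edges become solid. The
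other edges keep the status of their letter.
\end{itemize}
The solid edges form a spanning tree of the Schreier graph. Expanding the
$n$-tiles again defines stage $n+1$. We have
\[
 d_{n+1}-1\geq(d_n-1)|\Delta|-|U|,\qquad i_{n+1}=i_n(|U|+|\Delta|),
\]
so $d_{n+1}-1>i_{n+1}/2$ once $\Delta$ is large enough.

Property (1) is clear. The edges that touch $B_R$ are now decided,
periodically under $H_{n+1}$, and $y^*$ agrees with $y_n$ on them. This
gives (3). It also gives (4): the patterns of radius $n$ in $y_n$ occur in
$y^*$, and $y_n\to y^*$. Exactly one of $\epsilon$ and $g_n\epsilon$ lies
in $y^*$, so $g_ny^*\neq y^*$.

Finally, each solid component of $U$ lifts to a finite union of $n$-tiles
inside every $(n+1)$-tile, joined to the rest of $y^*$ by a single edge.
Every vertex lies in such a set for large $n$, so $y^*$ has no bi-infinite
path. Its components are infinite by (1). Hence $y^*$ is one-ended and
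these sets are bushes, which proves (5) and (6).
\end{proof}

By (3), $y^*$ is uniformly recurrent, so $Y$ is minimal.

\subsection{The group $K$}
Consider pairs $(y,z)$, where $y$ is any forest and $z\in S^H$. For
$u\in H$ and a locally constant map $f$ from forests to $S$, define
\[
 (y,z)[u,f]=(y,z'),\qquad z'(h)=z(hu^{-1})\,f(h^{-1}y).
\]
These maps form a group $\widetilde K$, which acts on the right and
commutes with the shift action of $H$.

This group is generated by the finitely many maps $[a,1]$, $[b,1]$ and
$[e,f]$ with $f$ depending only on $y(e)$. To see this, let $f_{P,\sigma}$
equal $\sigma$ on a clopen set $P$ and $1$ elsewhere. Conjugating the
generators gives $f_{P,\sigma}$ for every one-site cylinder $P$. The
commutator of $f_{P,\sigma}$ and $f_{P',\sigma'}$ is
$f_{P\cap P',[\sigma,\sigma']}$. Since $S$ is perfect, we obtain
$f_{P,\sigma}$ for all cylinders, and hence every $f$.

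Let $K$ be the quotient of $\widetilde K$ that acts faithfully on
$Y\times S^H$. Thus $[u,f]$ is trivial in $K$ exactly when $u=e$ and
$f|_Y=1$. Put $G=H\times K$.

\begin{lemma}\label{lem:base}
The action of $G$ on $Y\times S^H$ is minimal.
\end{lemma}
\begin{proof}
A non-empty closed invariant set projects onto $Y$, so it contains some
$(y^*,z)$. The points $h^{-1}y^*$ are distinct, so $f$ can take any values
on finitely many of them. The set therefore contains $\{y^*\}\times S^H$,
whose $H$-orbit is dense.
\end{proof}

\subsection{Flows and the shift $X$}
A \emph{flow} for $(y,z)$ assigns an element $x(h,s)\in S$ to each $h\in H$
and $s\in\{a,b,a^{-1},b^{-1}\}$. We require that
$x(hs,s^{-1})=x(h,s)^{-1}$, that $x(h,s)=1$ when $\{h,hs\}\notin y$, and
that
\begin{equation}\label{eq:vertex}
 z(h)\,x(h,a)\,x(h,b)\,x(h,a^{-1})\,x(h,b^{-1})=1\quad\text{for all }h.
\end{equation}

Suppose $y$ is one-ended, and let $vs$ be the parent of $v$. After a cyclic
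rotation, \eqref{eq:vertex} expresses $x(v,s)^{-1}$ as a product of $z(v)$
and the corresponding quantities for the children of $v$. By induction,
there is exactly one flow, and it is given by
\begin{equation}\label{eq:product}
 x(v,s)^{-1}=\prod_{w\in\beta(v)}z(w).
\end{equation}
The order of the factors depends only on $y$, and every bush contained in
$\beta(v)$ is an interval in this order.

Write a configuration on $G$ as a family $(y^k,z_k,x_k)_{k\in K}$ of
configurations on $H$. Let $X$ be the SFT defined by two rules:
\begin{enumerate}
\item[(R1)] $(y^{k\kappa},z_{k\kappa})=(y^k,z_k)\kappa$ for each $k\in K$
and each generator $\kappa$ of $\widetilde K$;
\item[(R2)] $x_k$ is a flow for $(y^k,z_k)$.
\end{enumerate}
Rule (R1) extends to all $\kappa\in\widetilde K$. It forces $y=y^e$ to lie
in $Y$. Otherwise there is an $f$ with $f|_Y=1$ and $f(y)\neq1$, and then
$[e,f]$ moves $(y,z_e)$ although it is trivial in $K$. So a point of $X$ is
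the same thing as a pair $(y,z)\in Y\times S^H$ together with a flow $x_k$
for each $(y,z_k)=(y,z)k$. By~\eqref{eq:product}, $X$ is non-empty.

\subsection{Controlling a flow from far away}
We use two standard facts about the non-abelian simple group $S$, due to
Goursat and Hall~\cite{Ha}. A proper subgroup of $S\times S$ that projects
onto both factors is the graph of an automorphism. A subgroup of a finite
power $S^J$ that projects onto every factor and every pair of factors is
all of $S^J$.

\begin{lemma}\label{lem:control}
For each finite $J\subset K$ there is an $L$ with the following property.
Let $y\in Hy^*$, let $|\beta(v)|\geq L$, let $z\in S^H$, and let
$\gamma\in S^J$. Then there is a $z'\in S^H$ such that, for every $k\in J$,
\[
 z'_k=z_k\text{ outside }\T(v),\qquad\prod_{w\in\beta(v)}z'_k(w)=\gamma_k.
\]
\end{lemma}

\begin{proof}
We may assume $y=y^*$. Write $k=[u_k,f_k]$ and
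$\phi_k(w)=f_k(w^{-1}y^*)$, so that $z_k(w)=z(wu_k^{-1})\phi_k(w)$. Put
$D=\max_{k\in J}|u_k|$.

\emph{Step 1: many deep bushes.} Suppose $k\neq k'$ and $u_k=u_{k'}$. Then
$\phi_k\neq\phi_{k'}$. By Proposition~\ref{prop:forest}(3) they differ on a
whole coset $H_jw$, and hence somewhere in every $j$-tile. So we can fix
$n$ such that every such pair differs at two or more vertices of each
$n$-tile.

Apart from the tile containing $v$, every $(m+1)$-tile that meets
$\beta(v)$ lies inside it. Proposition~\ref{prop:forest}(6) therefore gives
the following.
\begin{itemize}
\item[($*$)] For all $m$ and $M$, every large enough bush $\beta(v)$
contains $M$ disjoint bushes, each at distance more than $M$ from $v$ and
each containing an $m$-tile.
\end{itemize}
Call $\beta(v')$ \emph{deep} if it contains a bush that contains an
$n$-tile and is at distance more than $2D$ from $v'$. By ($*$), all large
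bushes are deep. By ($*$) again, there is an $L$ such that $\beta(v)$
contains $M=|S|^{|J|}$ disjoint deep bushes
$\beta(v_1),\dots,\beta(v_M)$. We list them in the order
of~\eqref{eq:product}.

The sets $\T(v_i)$ are disjoint subsets of $\T(v)$, and
$\T(v_i)\cap\beta(v)=\beta(v_i)$. Let
$\Omega_i=\{p:pB_D\subseteq\T(v_i)\}$. Changing $z$ on $\Omega_i$ changes
each $z_k$ only inside $\T(v_i)$. Let $\cQ_i\subseteq S^J$ be the set of
values of $\bigl(\prod_{w\in\beta(v_i)}z_k(w)\bigr)_{k\in J}$ under such
changes. Varying $z$ on all the $\Omega_i$, the product over $\beta(v)$
ranges over a set
\[
 c_0\cQ_1c_1\cQ_2\cdots\cQ_Mc_M,\qquad c_i\in S^J.
\]

\emph{Step 2: the group $\Gamma$ generated by $\cQ_i\cQ_i^{-1}$ is $S^J$.}
For $w\in\beta(v_i)$, let $P_k(w)$ be the product of $z_k$ over the
vertices of $\beta(v_i)$ that precede $w$. Replace $z(p)$ by $\sigma z(p)$,
where $p\in\Omega_i$ and $\sigma\in S$. This shows that $\Gamma$ contains
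the element whose $k$th coordinate is
\begin{equation}\label{eq:conj}
 P_k(pu_k)\,\sigma\,P_k(pu_k)^{-1}\ \text{ if }pu_k\in\beta(v_i),
 \qquad 1\ \text{ otherwise.}
\end{equation}
We may take $p=wu_k^{-1}$ for any $w\in\beta(v_i)$ at distance more than
$2D$ from $v_i$. Hence $\Gamma$ projects onto each factor. Suppose that its
projection to a pair $k\neq k'$ is the graph of an automorphism $\vartheta$.

First assume $g=u_k^{-1}u_{k'}\neq e$. Let $w$ be a vertex of $\beta(v_i)$
farthest from $v_i$. The reduced words $g$ and $g^{-1}$ have a common
prefix shorter than $|g|/2$, so one of $wg$ and $wg^{-1}$ is farther from
$v_i$ than $w$. Exchanging $k$ and $k'$ if necessary, we get
$wg\notin\beta(v_i)$. With $p=wu_k^{-1}$ and $\sigma\neq1$, the
element~\eqref{eq:conj} is non-trivial at $k$ and trivial at $k'$. This is
a contradiction.

Now assume $u_k=u_{k'}$. Let $\beta'\subset\beta(v_i)$ be a bush as in the
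definition of ``deep''. By~\eqref{eq:conj}, $\vartheta$ is conjugation by
$P_{k'}(w)P_k(w)^{-1}$ for every $w\in\beta'$. Since $S$ has trivial
center, this element does not depend on $w\in\beta'$. If $w^+$ is the
successor of $w$, then
\[
 P_k(w^+)=P_k(w)\,z(wu_k^{-1})\,\phi_k(w),
\]
and likewise for $k'$. It follows that $\phi_k(w)=\phi_{k'}(w)$ for every
$w$ in the interval $\beta'$, except possibly the last. This contradicts
the choice of $n$. So $\Gamma$ projects onto every pair, and $\Gamma=S^J$.

\emph{Step 3: growth.} If $\emptyset\neq\mathcal P\subseteq S^J$ and
$|\mathcal P\cQ_i|=|\mathcal P|$, then $\mathcal P$ is invariant under
right multiplication by $\cQ_i\cQ_i^{-1}$, and so $\mathcal P=S^J$. The
partial products of $c_0\cQ_1c_1\cdots\cQ_Mc_M$ therefore grow strictly
until they fill $S^J$. As $M=|S^J|$, the full product contains $\gamma$.
\end{proof}

\subsection{Minimality}

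\begin{proposition}\label{prop:minimal}
$X$ is minimal.
\end{proposition}

\begin{proof}
Fix a point $(y,z,(x_k)_k)$ of $X$, a finite $J\subset K$ and a radius $r$.
We will find $(y',z')\in Y\times S^H$ such that \emph{every} point of $X$
above it agrees with the given point on $B_r\times J$. This suffices,
because by Lemma~\ref{lem:base} each subshift of $X$ contains a point above
$(y',z')$.

Enlarge $B_r$ to a finite subtree $W$ of $\T$ by adding every finite branch
of $y$ that hangs from an edge leaving $B_r$. Call the edges of $y$ that
leave $W$ \emph{exits}. Beyond each exit, $y$ has an infinite path.

Let $L$ be given by Lemma~\ref{lem:control}. Choose $y'\in Hy^*$ that
agrees with $y$ on a very large ball. We can then assume that $y'$ has the
same edges touching $W$, that it has a path of length $L$ beyond each exit,
and that $(y',z)k$ and $(y,z)k$ agree on $W$ for all $k\in J$.

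In the one-ended forest $y'$, consider the exits whose outer endpoint $v$
is a child of the inner endpoint. Each has $|\beta(v)|\geq L$, and the sets
$\T(v)$ are disjoint from one another and from $W$. Apply
Lemma~\ref{lem:control} to each of these exits in turn.
By~\eqref{eq:product}, we obtain a $z'$ with the following properties for
every $k\in J$. First, $(y',z')k$ agrees with $(y,z)k$ on $W$. Second, the
unique flow $x'_k$ for $(y',z')k$ agrees with $x_k$ on all these exits.

At each vertex of $W$, the flows $x_k$ and $x_k'$ satisfy the same
equation~\eqref{eq:vertex}. It determines the value on the edge to the
$y'$-parent from the values on the edges to the children. By induction on
the size of the bush, $x'_k=x_k$ at every vertex of $W$.
\end{proof}

\subsection{Entropy}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Choose finite-index normal subgroups $N_n$ of $H$, with $N_n\subseteq H_n$
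and $N_n\cap B_n=\{e\}$. The group $\widetilde K$ preserves the finite set
of pairs $(y,z)$ in which $y\in Hy_n$ and $z$ is $N_n$-invariant. Let $K_n$
be the finite group that it induces there. An element $[u,f]$ is trivial in
$K_n$ exactly when $u\in N_n$ and $f=1$ on $Hy_n$. By
Proposition~\ref{prop:forest}(4), a given element of $\widetilde K$ is thus
trivial in $K_n$, for all large $n$, if it is trivial in $K$. Otherwise it
is non-trivial in $K_n$ for all large $n$.

Choose a lift to $\widetilde K$ of each element of $K$. By the above, right
multiplication on
\[
 V_n=(H/N_n)\times K_n
\]
is a sofic approximation $\Sigma$ of $G$. In particular $G$ is sofic.

Let $z$ be the constant configuration $1$. For $k\in K_n$, label the layer
$(H/N_n)\times\{k\}$ by $(y_n,z)k$. For large $n$ this labelling obeys
(R1). In each layer the $n$-tiles embed, and more than $|H/N_n|/2$ edges of
$y_n$ lie outside them. Give these edges arbitrary values in $S$. In each
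tile, choose a root and solve~\eqref{eq:vertex} from the leaves toward the
root. Then (R2) fails at no more than one vertex per tile.

We have found at least $|S|^{|V_n|/2}$ labellings of $V_n$, each obeying
the rules at all but $|V_n|/i_n$ vertices. By Lemma~\ref{lem:models},
$h_\Sigma(X)\geq\frac12\log60$. Together with
Proposition~\ref{prop:minimal}, this proves the theorem.
\end{proof}

\appendix
\section{Lemmata for bounding entropy}

For amenable $G$, fix a F{\o}lner sequence, so that
$|F_ng\mathbin{\triangle}F_n|=o(|F_n|)$ for every $g$. A family of subsets
$P\subseteq G$ has \emph{density at most $\eta$} if
$|P\cap F_n|\leq(\eta+o(1))|F_n|$, uniformly over the family.

\begin{lemma}\label{lem:density}
Let $G$ be amenable and let $F\subset G$ be finite and non-empty.
\begin{enumerate}
\item Sets $P$ with $|P\cap gF|\leq\eta|F|$ for all $g$ have density at
most $\eta$.
\item Sets $P$ for which there are disjoint $T_p\subseteq pF$, $p\in P$,
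each of size at least $m$, have density at most $1/m$.
\item If the sets $P$ have density at most $\eta$, then the sets $PF$ have
density at most $\eta|F|$.
\item Let $X,X'$ be shifts over $M$ symbols. Suppose that each point of
$X'$ agrees with some point of $X$ outside a set from a family of density
at most $\eta<1$. Then $h(X')\leq h(X)+\eta\log(3M/\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), double counting gives $|P\cap F_n|\leq\eta|F_nF^{-1}|$. In (2),
$m|P\cap F_n|\leq|F_nF|$. For (3), note that
$|Pg\cap F_n|=|P\cap F_ng^{-1}|$. For (4), put $N=|F_n|$ and
$k=(\eta+o(1))N$. Then
\[
 |X'_{F_n}|\leq|X_{F_n}|\,M^k\sum_{i\leq k}\binom Ni
 \leq|X_{F_n}|\,(3MN/k)^k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:models}
Let $X$ be the SFT defined by a local rule on a sofic group. Suppose that
$M_n$ labellings of $V_n$ obey the rule at all but $\delta_n|V_n|$
vertices, where $\delta_n\to0$. Then
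$h_\Sigma(X)\geq\limsup_n|V_n|^{-1}\log M_n$.
\end{lemma}

\begin{proof}
Fix $W$ and $\delta$. By compactness there is a finite $W'$ such that any
configuration obeying the rule on $W'$ restricts to an element of $X_W$.
For each of our labellings, and all but $o(|V_n|)$ vertices $v$, the
configuration $g\mapsto\xi(v\cdot g)$ obeys the rule on $W'$. The bound is
uniform in the labelling. Hence $N_n(X,W,\delta)\geq M_n$ for large $n$.
\end{proof}

\end{document}
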